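\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\Nb}{\mathrm{N}^{<}}

\title[Hajnal--M\'at\'e graphs without type guessing]{Hajnal--M\'at\'e graphs from a Cohen real, without type guessing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph on $\omega_1$ is Hajnal--M\'at\'e if its chromatic number is uncountable, although the smaller neighbors of each vertex form either a finite set or an $\omega$-sequence converging to it. Lambie-Hanson and Uhrik proved that one Cohen real adds such graphs with no special cycles and no odd cycles up to any prescribed length. We give a short, self-contained proof that dispenses with their type guessing theorem. It shows more: in the Cohen extension, every graph of size and chromatic number $\aleph_1$ receives a homomorphism from a Hajnal--M\'at\'e graph with no special cycles.
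\end{abstract}

\maketitle

\section{Introduction}

Hajnal and M\'at\'e \cite{HM} studied graphs on $\omega_1$ that are \emph{sparse}, meaning that, whenever $\gamma<\beta<\omega_1$, the vertex $\beta$ has only finitely many neighbors below $\gamma$. A sparse graph of uncountable chromatic number is now called a \emph{Hajnal--M\'at\'e graph}, or \emph{HM graph}. They constructed one from $\diamondsuit^+$ and proved that $\mathsf{MA}(\omega_1)$ rules them out.

Much of the later work concerns the cycles that an HM graph can omit. A cycle in a graph on $\omega_1$ is \emph{special} if both of its arcs from its largest vertex to its smallest vertex are decreasing. For instance, all triangles are special. Komj\'ath \cite{K1,K2} used diamond principles to omit triangles and, more generally, special cycles. Komj\'ath and Shelah \cite{KS} obtained consistent examples omitting short odd cycles. In response to a question of D.~Soukup, Lambie-Hanson and Uhrik \cite{LHU} proved that, after one Cohen real is added to any model of $\mathsf{ZFC}$, there is for each $s<\omega$ an HM graph that omits both the special cycles and the odd cycles of length at most $2s+1$. The purpose of this note is to give a simpler proof of their result, which appears below as Theorem~\ref{main}.

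The proof in \cite{LHU} rests on a type guessing theorem for $C$-sequences, proved with a chain of elementary submodels. The graph is then built recursively, in such a way that initial segments of the $C$-sequence give a homomorphism into a generalized Specker graph. The absence of short odd cycles in the latter graph is quoted.

Our proof separates the Cohen real from the odd cycles. A single formula defines a sparse graph $\Gamma$ that has no special cycles and has an edge between any two \emph{large} sets. Since $\omega_1$ splits into $\aleph_1$ large sets, we can index these by the vertices of an arbitrary uncountably chromatic graph $H$ of size $\aleph_1$, and keep only the edges of $\Gamma$ that lie over edges of $H$. By the pigeonhole principle, the chromatic number stays uncountable (Theorem~\ref{transfer}). The structure of $H$ plays no role, so there are no types to guess. The $C$-sequence, the elementary submodels and the recursive construction of the graph all disappear. We also include a short proof of the classical theorem that supplies $H$. Beyond basic facts about clubs and forcing, we quote only Ulam's theorem that $\omega_1$ can be partitioned into $\aleph_1$ stationary sets, which also underlies the choice of the $C$-sequence in \cite{LHU}.

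Several ingredients come from earlier work. From \cite{LHU} we take the way in which the Cohen real proposes neighbors, the use of a preassigned lower bound for the decreasing paths from each vertex, and the exclusion of odd cycles by a homomorphism (see also \cite{LHgrowth}). Controlling decreasing paths in order to avoid special cycles goes back to Hajnal and Komj\'ath \cite{HK}; see \cite[Section~5]{S}. A pigeonhole argument on stationary sets like that of Lemma~\ref{constant} occurs in a $\diamondsuit$ construction of Lambie-Hanson and Soukup \cite{LHS}. Carvalho and Rinot \cite[Section~3]{CR}, who force HM graphs with no restriction on cycles, likewise first show that their ladders meet ground model sets and only then consider colorings. Our contribution is the reduction to an arbitrary target graph through Lemma~\ref{gamma} and Theorem~\ref{transfer}.

Section~\ref{specker_sec} treats Specker graphs. Section~\ref{cohen_sec} contains the forcing argument and the main theorem. Section~\ref{q_sec} reformulates a question left open in \cite{LHU}.

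\subsection*{Notation}
For a graph on $\omega_1$, we write $\Nb(\beta)$ for the set of neighbors of $\beta$ that are smaller than $\beta$. A \emph{homomorphism} between graphs is a map of vertices that takes edges to edges. A \emph{closed walk} of length $n$ is a sequence of vertices $x_0,\dots,x_n=x_0$, repetitions allowed, in which consecutive terms are adjacent.

Cohen forcing is the countable set ${}^{<\omega}\omega$, with $q\le p$ if $q$ extends $p$. It preserves $\omega_1$. The ground model is $V$, and $r:\omega\to\omega$ is a Cohen real over $V$. For forcing, stationary sets and Ulam's theorem, see \cite[Chapters II and VII]{Kunen}.

\section{Specker graphs}\label{specker_sec}

This section takes place in $\mathsf{ZFC}$. We use the following form of the generalized Specker graphs.

\begin{definition}
Let $s<\omega$, $N:=(2s+1)(s+1)$ and $J:=\{-N,\dots,N\}$. The vertices of $H_s$ are the strictly increasing functions $a:J\to\omega_1$. Write $a\to b$ if, for all $i,j\in J$,
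\[
  a(i)<b(j) \iff i\le j+s.
\]
This implies $a(0)<b(0)$, so $a\neq b$. We join $a$ and $b$ in $H_s$ if $a\to b$ or $b\to a$.
\end{definition}

Clearly $H_s$ has size $\aleph_1$. The next theorem is due to Erd\H{o}s and Hajnal \cite{EH}. The coloring argument is the standard one. The index count is that of \cite{LHnote}, shortened by starting in the middle of a longer sequence.

\begin{theorem}\label{specker}
The graph $H_s$ is uncountably chromatic and has no closed walk of odd length at most $2s+1$.
\end{theorem}

\begin{proof}
Let $c$ color the vertices with natural numbers. Regard the vertices as increasing sequences of length $2N+1$. Extend $c$ to shorter increasing sequences $t$, by downward induction on their length, choosing $c(t)$ so that $c(t^\frown\langle\xi\rangle)=c(t)$ for uncountably many $\xi<\omega_1$. Now build two vertices $a$ and $b$, choosing $a(i)$ at time $i$ and $b(j)$ at time $j+s+\frac12$. Each time, take an ordinal above all those chosen earlier that preserves the color of the sequence being extended. Then $a\to b$ and $c(a)=c(\emptyset)=c(b)$, so $c$ is not a proper coloring.

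For the second assertion, note that $a\to b$ implies
\[
  a(i)<b(i-s) \quad\text{and}\quad b(i)\le a(i+s+1),
\]
each whenever its indices lie in $J$. Suppose that a closed walk of odd length at most $2s+1$ starts at $a$ and takes $u$ steps along arrows and $d$ steps against them. Reversing it if necessary, assume that $u>d$, so that $d\le s$. Follow the walk with an index that starts at $0$, falls by $s$ at each step along an arrow, and rises by $s+1$ at each step against one. By the choice of $N$, the index stays in $J$. The value of the current vertex at the current index never decreases, and it increases at least once. Hence $a(0)<a(j)$, where $j$ is the final index. This is impossible, since
\[
  j=d(s+1)-us\le d(s+1)-(d+1)s=d-s\le 0. \qedhere
\]
\end{proof}

\section{Hajnal--M\'at\'e graphs from one Cohen real}\label{cohen_sec}

In $V$, fix $\ell:\omega_1\to\omega_1$ such that $\ell(0)=0$, $\ell(\alpha)<\alpha$ for $\alpha>0$, and
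\[
  S_\xi:=\ell^{-1}\{\xi\}
\]
is stationary for every $\xi<\omega_1$. To obtain $\ell$, partition $\omega_1$ into stationary sets $T_\xi$ for $\xi<\omega_1$. For $\alpha\in T_\xi$, let $\ell(\alpha):=\xi$ if $\xi<\alpha$, and $\ell(\alpha):=0$ otherwise.

\begin{definition}
A set $A\subseteq\omega_1$ is \emph{large} if $A\in V$ and, in $V$, the set $A\cap S_\xi$ is stationary for uncountably many $\xi$.
\end{definition}

\begin{lemma}\label{constant}
If $X$ is large, then every $c:\omega_1\to\omega$ in $V[r]$ is constant on a large subset of $X$.
\end{lemma}

\begin{proof}
Work in $V$, and let $p$ be any condition forcing $\dot c:\omega_1\to\omega$. The countably many sets
\[
  A_{q,k}:=\{\alpha\in X\mid q\Vdash\dot c(\alpha)=k\}\qquad(q\le p,\ k<\omega)
\]
cover $X$. So, whenever $X\cap S_\xi$ is stationary, some $A_{q,k}\cap S_\xi$ is stationary. A single pair $(q,k)$ serves for uncountably many $\xi$. Then $A_{q,k}$ is large, and $q$ forces $\dot c$ to be constant on it. The lemma follows by density.
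\end{proof}

\begin{lemma}\label{gamma}
In $V[r]$, there is a sparse graph $\Gamma$ on $\omega_1$ that has no special cycles and has an edge between any two large sets.
\end{lemma}

\begin{proof}
In $V$, choose surjections $e_\beta:\omega\to\beta$ for $0<\beta<\omega_1$. For each condition $p$, let
\[
  m_\beta(p):=\max\bigl(\{\ell(\beta)\}\cup\{e_\beta(i)\mid i\in\dom(p)\cup\ran(p)\}\bigr),
\]
and note that $m_\beta(p)<\beta$. In $V[r]$, write $\beta_n:=e_\beta(r(n))$ and define $\Gamma$ by
\begin{equation}\label{def}
  \Nb(\beta):=\{\beta_n\mid n<\omega\text{ and }\ell(\beta_n)>m_\beta(r\restriction n)\}.\tag{$*$}
\end{equation}

\emph{Sparseness.} Let $\gamma<\beta$, say $\gamma=e_\beta(i)$. If $n>i$ satisfies the inequality in \eqref{def}, then $\beta_n\ge\ell(\beta_n)>\gamma$. So the neighbors of $\beta$ below $\gamma$ are among $\beta_0,\dots,\beta_i$.

\emph{Special cycles.} Let $I_\alpha$ be the interval of ordinals $[\ell(\alpha),\alpha]$. If $n$ satisfies the inequality in \eqref{def}, then $\ell(\beta_n)$ exceeds $\ell(\beta)$ and every $\beta_i$ with $i<n$. Thus the intervals $I_\alpha$ for $\alpha\in\Nb(\beta)$ are contained in $I_\beta$ and are pairwise disjoint. By the containment, a decreasing path from any vertex $\alpha$ stays in $I_\alpha$. By the disjointness, two decreasing paths that leave a vertex along different edges therefore never meet again. So no cycle is special.

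\emph{Edges between large sets.} Let $A$ and $B$ be large, and work in $V$. For each $\eta<\omega_1$, pick $\alpha_\eta\in A$ with $\ell(\alpha_\eta)>\eta$. Since $B$ is stationary, there is a nonzero $\beta\in B$ such that $\alpha_\eta<\beta$ for all $\eta<\beta$. Given any condition $p$, let $\eta:=m_\beta(p)$ and choose $j$ with $e_\beta(j)=\alpha_\eta$. Then $p^\frown\langle j\rangle$ forces $\alpha_\eta\in\Nb(\beta)$, as witnessed by $n=|p|$ in \eqref{def}. By density, $\beta$ has a neighbor in $A$.
\end{proof}

\begin{remark}
The two lemmas already show that $\Gamma$ is a triangle-free HM graph, which is what Soukup's question asked for.
\end{remark}

\begin{theorem}\label{transfer}
In $V[r]$, let $H$ be any uncountably chromatic graph of size $\aleph_1$. Then some HM graph with no special cycles has a homomorphism to $H$.
\end{theorem}

\begin{proof}
We may assume that the vertex set of $H$ is $\omega_1$. Let $h:=\ell\circ\ell$. Every fiber $h^{-1}\{v\}=\bigcup_{\xi\in S_v}S_\xi$ is large. Let $G$ be the graph on $\omega_1$ consisting of those edges $\{\alpha,\beta\}$ of $\Gamma$ for which $\{h(\alpha),h(\beta)\}$ is an edge of $H$. Then $h$ is a homomorphism from $G$ to $H$. As a subgraph of $\Gamma$, the graph $G$ is sparse and has no special cycles.

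Let $c:\omega_1\to\omega$. By Lemma~\ref{constant}, for each $v<\omega_1$ we can choose a large set $A_v\subseteq h^{-1}\{v\}$ on which $c$ has a constant value $k(v)$. Since $H$ is uncountably chromatic, it has an edge $\{u,v\}$ with $k(u)=k(v)$. By Lemma~\ref{gamma}, some edge of $\Gamma$ joins $A_u$ to $A_v$. This edge belongs to $G$, and its ends have the same color under $c$. Hence $G$ is uncountably chromatic.
\end{proof}

The theorem of Lambie-Hanson and Uhrik follows at once.

\begin{theorem}\label{main}
In $V[r]$, for every $s<\omega$, there is an HM graph that has no special cycles and no odd cycles of length at most $2s+1$.
\end{theorem}

\begin{proof}
Theorem~\ref{specker} holds in $V[r]$, so Theorem~\ref{transfer} applies to $H_s$. An odd cycle in the resulting graph is mapped to a closed walk of the same length in $H_s$, so its length exceeds $2s+1$.
\end{proof}

\section{An open question}\label{q_sec}

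For a graph $G$ of infinite chromatic number and $k<\omega$, let $f_G(k)$ be the least size of a set of vertices spanning a subgraph of chromatic number at least $k$. It is shown in \cite{LHU} that, if disjoint type guessing holds in $V$, then $V[r]$ contains HM graphs $G$ for which $f_G$ grows as fast as one wishes. The authors ask whether this hypothesis on $V$ can be dropped.

If $G$ has a homomorphism to $H$, then $f_G\ge f_H$, because the image of a set of vertices is no larger and spans a subgraph of no smaller chromatic number. By Theorem~\ref{transfer}, sparseness is therefore irrelevant to their question. It is equivalent to the following one, which we do not settle.

\begin{question}
Must $V[r]$ contain, for each of its functions $f:\omega\to\omega$, an uncountably chromatic graph $H$ of size $\aleph_1$ with $f_H(k)>f(k)$ whenever $3\le k<\omega$?
\end{question}

\begin{thebibliography}{99}

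\bibitem{CR}
R.~Carvalho and A.~Rinot, \emph{A counterexample related to a theorem of Komj\'ath and Weiss}, arXiv:2307.00602 (2023).

\bibitem{EH}
P.~Erd\H{o}s and A.~Hajnal, \emph{On chromatic number of graphs and set-systems}, Acta Math. Acad. Sci. Hungar. \textbf{17} (1966), 61--99.

\bibitem{HK}
A.~Hajnal and P.~Komj\'ath, \emph{What must and need not be contained in a graph of uncountable chromatic number?}, Combinatorica \textbf{4} (1984), 47--52.

\bibitem{HM}
A.~Hajnal and A.~M\'at\'e, \emph{Set mappings, partitions, and chromatic numbers}, in Logic Colloquium '73 (Bristol, 1973), North-Holland, Amsterdam, 1975.

\bibitem{K1}
P.~Komj\'ath, \emph{A note on Hajnal--M\'at\'e graphs}, Studia Sci. Math. Hungar. \textbf{15} (1980), 275--276.

\bibitem{K2}
P.~Komj\'ath, \emph{A second note on Hajnal--M\'at\'e graphs}, Studia Sci. Math. Hungar. \textbf{19} (1984), 245--246.

\bibitem{KS}
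P.~Komj\'ath and S.~Shelah, \emph{Forcing constructions for uncountably chromatic graphs}, J. Symbolic Logic \textbf{53} (1988), 696--707.

\bibitem{Kunen}
K.~Kunen, \emph{Set Theory: An Introduction to Independence Proofs}, North-Holland, Amsterdam, 1980.

\bibitem{LHnote}
C.~Lambie-Hanson, \emph{Disjoint type graphs with no short odd cycles}, arXiv:2004.04189 (2020).

\bibitem{LHgrowth}
C.~Lambie-Hanson, \emph{On the growth rate of chromatic numbers of finite subgraphs}, Adv. Math. \textbf{369} (2020); arXiv:1902.08177.

\bibitem{LHS}
C.~Lambie-Hanson and D.~T.~Soukup, \emph{Extremal triangle-free and odd-cycle-free colourings of uncountable graphs}, Acta Math. Hungar. \textbf{163} (2021); arXiv:2002.02480.

\bibitem{LHU}
C.~Lambie-Hanson and D.~Uhrik, \emph{Hajnal--M\'at\'e graphs, Cohen reals, and disjoint type guessing}, arXiv:2312.01828 (2023).

\bibitem{S}
D.~T.~Soukup, \emph{Trees, ladders and graphs}, J. Combin. Theory Ser. B \textbf{115} (2015), 96--116.

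\end{thebibliography}

\end{document}
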